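\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1.00in]{geometry}

\newcommand{\B}{\mathbf B}
\newcommand{\Bm}{\mathbf B_-}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\set}[1]{\left\{ #1 \right\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Spec}{Spec}
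\DeclareMathOperator{\Supp}{Supp}

\title{Nefness of Weil Divisors Is Not an Open Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  To each nonzero polynomial \(F\) we attach a big integral Weil
  divisor on a normal complex projective variety, whose diminished
  base locus consists of one elliptic curve for each integer zero of
  \(F\).  Varying \(F\) gives a flat family of sixfolds over the
  affine line with an integral Weil divisor that is nef on the fiber
  over \(t\) exactly when \(t\) is not an integer.  Thus openness of
  nefness fails in characteristic zero without the use of irrational
  coefficients.  It also follows that nefness of Weil divisors is
  undecidable.  The question of openness for Cartier divisors is not
  settled here.
\end{abstract}

\maketitle

\section{Introduction}

A Weil divisor \(D\) on a normal projective variety \(X\) is called
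\emph{nef} if, for every ample \(\Q\)-Cartier divisor \(H\), the sheaf
\(\cO_X(m(D+H))\) is globally generated for all sufficiently divisible
\(m\)~\cite{cu},\cite[\S 3]{hu}.  The points at which this fails for
some \(H\) make up the diminished base locus \(\Bm(D)\).  When \(D\)
is \(\Q\)-Cartier, these are the usual notions.

Lesieutre showed that the diminished base locus of a big
\(\R\)-divisor can be an infinite union of curves, and that an
\(\R\)-divisor can be nef on the very general member of a family
without being nef over any nonempty Zariski open
set~\cite{lesieutre}.  His divisors are eigenvectors with irrational
eigenvalues, so their coefficients are necessarily irrational.  We
show that both phenomena occur for Weil divisors with integer
coefficients, and that the exceptional sets can be as complicated as
the solution sets of Diophantine equations.

\begin{theorem}
\label{main}
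Let \(n \geq 1\), and let \(F \in \C[x_1,\ldots,x_n]\) be nonzero.
There exist a normal complex projective variety \(X\) of dimension
\(3n+3\), distinct elliptic curves \(C_v \subset X\) indexed by \(v
\in \Z^n\), and a big integral Weil divisor \(D\) on \(X\) such that:
\begin{enumerate}
\item \(\Bm(D)\) is the union of the curves \(C_v\) with \(F(v) = 0\).
\item \(D\) is nef if and only if \(F\) has no zero in \(\Z^n\).
\end{enumerate}
\end{theorem}

The construction varies algebraically with \(F\).

\begin{theorem}
\label{neffamily}
Let \(F \in \C[t,x_1,\ldots,x_n]\), and suppose that \(F(t,\cdot)\) is
a nonzero polynomial for every \(t \in \C\).  There exist a flat
projective family \(\cX \to \A^1\) of normal varieties of dimension
\(3n+3\) and an integral Weil divisor \(\cD\) on \(\cX\) such that:
\begin{enumerate}
\item For every \(m\), the sheaf \(\cO_{\cX}(m\cD)\) is flat over
  \(\A^1\), and its restriction to the fiber \(X_t\) is
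  \(\cO_{X_t}(mD_t)\), where \(D_t\) is a big Weil divisor.
\item \(D_t\) is nef if and only if \(F(t,\cdot)\) has no zero in
  \(\Z^n\).
\end{enumerate}
If \(F\) has rational coefficients, then \(\cX\) and \(\cD\) can be
defined over \(\Q\).  In particular, \(F = x_1 - t\) gives a family of
sixfolds in which \(D_t\) is nef if and only if \(t \notin \Z\).
\end{theorem}

By (1), the failure of nefness is not caused by a jump in the local
sections of \(mD_t\).  Other choices of \(F\) give the following.

\begin{corollary}
\label{arithmetic}
There are families as in Theorem~\ref{neffamily}, defined over \(\Q\),
with each of the following behaviors.
\begin{enumerate}
\item Given \(b \geq 1\), the divisor \(D_t\) fails to be nef exactly
  when \(t\) is an algebraic number of degree at most \(b\).
\item Given a recursively enumerable set \(\Sigma \subset \Z\), the
  real numbers \(t\) for which \(D_t\) fails to be nef are exactly the
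  elements of \(\Sigma\).
\end{enumerate}
Consequently there is a single family for which no algorithm decides,
given \(t \in \Z\), whether \(D_t\) is nef.
\end{corollary}

An \(\R\)-Cartier divisor which is nef on one fiber of a proper family
is nef on the very general fiber~\cite[Proposition
1.4.14]{lazarsfeld}.  Whether ``very general'' can be improved to
``general'' for Cartier divisors in characteristic \(0\) is left open
in~\cite{lesieutre}; see also~\cite[\S 6]{graf}.  Langer gave
counterexamples in positive and mixed characteristic~\cite{langer},
and Pan and Shen used Lesieutre's family to make volumes jump on a
dense set~\cite{panshen}.  Our results stop short of answering that
question.  The divisors constructed here are integral but not
\(\Q\)-Cartier, and the proof depends on this.

The construction has two steps.  First, on a blow-up \(Y\) of a power
of an elliptic curve, we find a round cone of divisor classes which
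lies in the nef cone precisely when \(F\) has no integer zero.
Integer points enter as the tangent directions of elliptic subgroups
at the origin.  This way of encoding Hilbert's tenth problem is due to
Poonen, who applied it to a question about
automorphisms~\cite{poonen}.  The role of elliptic subgroups in local
positivity on \(E \times E\) was studied by Bauer and
Schulz~\cite{bauerschulz}.

Second, we express the nefness of all these classes at once as the
nefness of one Weil divisor on a bundle of cones over \(Y\).  Split
projective bundles over abelian varieties have been a source of
non-polyhedral behavior since the work of Cutkosky~\cite{cutkosky} and
Nakayama~\cite{nakayama}, and related cones were used to study
non-\(\Q\)-Cartier divisors by Urbinati~\cite{urbinati} and Boucksom,
de Fernex and Favre~\cite{bdff}.  The closest precedent is the recent
paper of Hacon and Urbinati~\cite{hu}.  There, global generation of a
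divisorial sheaf is obstructed by quotients along the singular locus,
and the multidegrees of local sections fill a region bounded by a
hyperbola.  Our addition is to twist such a multigrading by line
bundles on \(Y\), so that the curved region is mapped into \(N^1(Y)\).

Section~\ref{prelim} collects the facts we need about base loci and
abelian varieties.  The two steps are carried out in
Sections~\ref{integerpoints} and~\ref{cones}.  Theorem~\ref{main} is
proved in Section~\ref{geometry}, and Theorem~\ref{neffamily} and
Corollary~\ref{arithmetic} in Section~\ref{families}.

\section{Preliminaries}
\label{prelim}

We work over \(\C\), write line bundles additively, and often omit
pullbacks from the notation.  The space of \(\R\)-Cartier divisors on
\(Y\) up to numerical equivalence is written \(N^1(Y)\).

For a Weil divisor \(D\) on a normal projective variety \(X\), let
\(\Bs(D)\) be the set of points at which \(\cO_X(D)\) is not generated
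by global sections.  If \(D\) is a Weil \(\Q\)-divisor, a point lies
outside \(\B(D)\) when it lies outside \(\Bs(mD)\) for all
sufficiently divisible \(m\).  We put \(\Bm(D) = \bigcup_H \B(D+H)\),
with \(H\) ranging over ample \(\Q\)-Cartier divisors.  Thus a nef
divisor has empty diminished base locus.  We call \(D\) big if
\(h^0(X,\cO_X(mD))\) grows like \(m^{\dim X}\).

For \(\R\)-Cartier divisors, \(\Bm\) is defined as in~\cite{elmnp},
and the two definitions agree for \(\Q\)-Cartier divisors.  The
following properties are standard.

\begin{lemma}[\cite{elmnp}, \S 1]
\label{basic}
Let \(L\) be an \(\R\)-Cartier divisor on a normal projective variety.
\begin{enumerate}
\item \(\Bm(L)\) depends only on the ray spanned by the numerical
  class of \(L\), and is empty exactly when \(L\) is nef.
\item Every irreducible curve \(C\) with \(L \cdot C < 0\) lies in
  \(\Bm(L)\).
\item If \(P\) is nef, \(S\) is an effective Cartier divisor and \(a
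  \geq 0\), then \(\Bm(L+P+aS) \subseteq \Bm(L) \cup \Supp S\).
\end{enumerate}
\end{lemma}

We will need to bound the base loci of many line bundles at once.

\begin{lemma}
\label{uniform}
Let \(Y\) be a normal projective variety, \(H\) an ample line bundle,
\(\Lambda \subset N^1(Y)\) a compact set, and \(\epsilon > 0\).  For
all sufficiently large \(m\), every line bundle \(L\) whose class lies
in \(m(\Lambda + \epsilon H)\) satisfies
\[
\Bs(L) \subseteq \bigcup_{\beta \in \Lambda} \Bm(\beta).
\]
\end{lemma}
\begin{proof}
  For each \(\beta \in \Lambda\), choose finitely many \(\Q\)-Cartier
  divisors, each differing from \(\beta\) by an ample class, whose
  convex hull is a neighborhood of \(\beta + \frac{\epsilon}{2}H\).
  Their stable base loci lie in \(\Bm(\beta)\).  Using compactness and
  passing to multiples, we obtain line bundles \(L_1,\ldots,L_r\) with
  base loci in \(\bigcup_\beta \Bm(\beta)\), whose classes span a
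  convex cone containing \(\Lambda + \frac{\epsilon}{2}H\).

  Given \(L\), write \(L \equiv \sum a_j L_j + \frac{m\epsilon}{2}H\)
  with \(a_j \geq 0\), and set \(L' = L - \sum \lfloor a_j \rfloor
  L_j\).  The class of \(L' - \frac{m\epsilon}{2}H\) lies in a bounded
  set independent of \(m\) and \(L\).  By Fujita's vanishing theorem
  and Castelnuovo--Mumford regularity~\cite[Theorems 1.4.35 and
  1.8.5]{lazarsfeld}, there is an integer \(h\) such that the sum of
  \(hH\) and any nef line bundle is globally generated.  For large
  \(m\) the bundle \(L' - hH\) is nef, so \(L'\) is globally generated
  and \(\Bs(L) \subseteq \bigcup_j \Bs(L_j)\).
\end{proof}

Fix an elliptic curve \(E\) defined over \(\Q\), and let \(A =
E^{n+1}\).  A linear form \(x\) in \(z_0,\ldots,z_n\) with integer
coefficients defines a homomorphism \(x : A \to E\).  There is a
linear map \(q \mapsto \Theta(q)\) from real quadratic forms in
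\(z_0,\ldots,z_n\) to \(N^1(A)\), characterized by
\[
\Theta(x^2) = [x^\ast \cO_E(0)].
\]
The Hermitian form of \(\Theta(q)\) is a fixed positive multiple of
the symmetric matrix of \(q\).  Hence \(\Theta(q)\) is nef if and only
if \(q\) is positive semidefinite, and ample if and only if \(q\) is
positive definite.  If the matrix of \(q\) is integral, then \(q\) is
an integer combination of squares of integral linear forms, and
\(\Theta(q)\) is the class of a line bundle defined over \(\Q\).
Recall also that on an abelian variety every effective divisor is nef,
and every ample line bundle has nonzero sections and no higher
cohomology.

For \(v \in \Z^n\), consider the elliptic curve
\[
\Gamma_v = \set{(z,v_1z,\ldots,v_nz) : z \in E} \subset A.
\]
Its tangent direction at the origin is \([1:v_1:\cdots:v_n]\).  Since
multiplication by \(j\) on \(E\) has degree \(j^2\), we have
\(\Theta(q) \cdot \Gamma_v = q(1,v)\).

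\section{Integer points and negative curves}
\label{integerpoints}

Let \(V = \R \times \R^n \times \R\), with elements written \(w =
(\lambda,s,y)\), and put
\[
q_w = \lambda \sum_{i=1}^n z_i^2 - 2z_0\sum_{i=1}^n s_iz_i + yz_0^2.
\]
This form is positive semidefinite exactly on the round cone
\[
\cK = \set{ (\lambda,s,y) : \lambda \geq 0,\ y \geq 0,\ \lambda y \geq
  \lVert s \rVert^2},
\]
and positive definite exactly on its interior.  For \(a \in \R^n\) set
\(w(a) = (1,a,\lVert a \rVert^2)\), so that \(q_{w(a)} = \sum_i
(z_i-a_iz_0)^2\).  Set also \(w_\infty = (0,0,1)\).  Every element of
\(\cK\) has the form
\begin{equation}
\label{generators}
\lambda\, w(a) + \mu\, w_\infty \qquad \text{with } \lambda,\mu \geq 0.
\end{equation}

Fix a nonzero polynomial \(F \in \C[x_1,\ldots,x_n]\) and an integer
\(d \geq \max(1,\deg F)\), and let \(F^h =
z_0^dF(z_1/z_0,\ldots,z_n/z_0)\).  Let \(Y_0\) be the blow-up of \(A\)
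at the origin, with exceptional divisor \(G \cong \P^n\), and let \(W
\subset G\) be the subscheme \(F^h = 0\).  Define \(\pi : Y \to Y_0\)
to be the blow-up of \(W\), with exceptional Cartier divisor \(Z\).

Near a point of \(G\), the ideal of \(W\) is \((f,g)\), where \(g\) is
an equation for \(G\) and \(f\) is any function restricting on \(G\)
to an equation for \(W\).  Thus \(Y\) is locally the hypersurface
\begin{equation}
\label{local}
g\,\eta_0 = f\,\eta_1
\end{equation}
in \(Y_0 \times \P^1\).  Since \(dg \neq 0\), each fiber of \(\pi\)
contains at most one singular point of \(Y\), and these points lie
over \(W\).  The singular locus therefore has codimension at least
\(2\), and \(Y\) is normal.  The Cartier divisor \(G' = \pi^\ast G -
Z\) is effective, with local equation \(\eta_1 = 0\).

Write \(\Gamma_v'\) and \(C_v\) for the strict transforms of
\(\Gamma_v\) on \(Y_0\) and \(Y\).  The curve \(\Gamma_v'\) meets
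\(G\) transversely at the single point \([1:v]\).  Hence \(Z \cdot
C_v\) is \(1\) if \(F(v) = 0\), and \(0\) otherwise.

Put \(e = 2(d+1)(n+1)\), and define linear maps \(Q : V \to N^1(A)\)
and \(M : V \to N^1(Y)\) by
\[
Q(w) = \Theta(\lambda z_0^2 + 4q_w), \qquad
M(w) = e\,\bigl(Q(w) - \lambda G\bigr) - \lambda Z.
\]
Then
\begin{equation}
\label{degree}
M(w) \cdot C_v =
\begin{cases}
4e\,q_w(1,v) - \lambda & \text{if } F(v) = 0,\\
4e\,q_w(1,v) & \text{if } F(v) \neq 0.
\end{cases}
\end{equation}
In particular \(M(w(v)) \cdot C_v = -1\) at every integer zero \(v\)
of \(F\).  The next lemma shows that these curves account for all
failures of nefness on \(\cK\).

\begin{lemma}
\label{negcurves}
For every \(w \in \cK\),
\[
\Bm(M(w)) \subseteq \bigcup_{v \in \Z^n,\ F(v) = 0} C_v.
\]
If moreover \(\lambda > 0\), then \(M(w)\) is big.
\end{lemma}
\begin{proof}
  The class \(M(w_\infty) = 4e\,\Theta(z_0^2)\) is nef, so
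  by~\eqref{generators} we may assume \(w = w(a)\).  Write \(Q =
  Q(w)\), which is ample on \(A\), and \(M = M(w)\).  Choose \(v \in
  \Z^n\) with \(\abs{a_i-v_i} \leq \frac12\) for all \(i\), and put
  \[
  \ell_0 = z_0, \qquad \ell_i = z_i - v_iz_0 \quad (1 \leq i \leq n).
  \]
  These forms define an automorphism of \(A\) carrying \(\Gamma_v\) to
  the first factor.  For \(i \geq 1\) we have
  \[
  2\ell_i^2 \leq 4(z_i-a_iz_0)^2 + 4(a_i-v_i)^2z_0^2 \leq
  4(z_i-a_iz_0)^2 + z_0^2.
  \]
  Thus \(Q - 2\Theta(\ell_i^2)\) is nef for \(i \geq 1\).  Clearly \(Q
  - \Theta(\ell_0^2)\) is nef as well.

  Let \(J_i \equiv \Theta(\ell_i^2) - G\) be the strict transform of
  \(\ker \ell_i\) on \(Y_0\).  For \(0 \leq \beta \leq 2\alpha\) and
  \(i \geq 1\), the expression
  \begin{equation}
  \label{decomp}
  \alpha Q - \beta G \equiv \Bigl(\alpha - \frac{\beta}{2}\Bigr)Q +
  \frac{\beta}{2}\bigl(Q - 2\Theta(\ell_i^2)\bigr) + \beta J_i
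  \end{equation}
  is the sum of a nef class and a nonnegative multiple of \(J_i\).
  Since \(J_1 \cap \cdots \cap J_n = \Gamma_v'\), it follows that for
  such \(\alpha\) and \(\beta\),
  \begin{equation}
  \label{axis}
  \Bm(\alpha Q - \beta G) \subseteq \Gamma_v', \qquad
  \Bm(\pi^\ast(\alpha Q - \beta G)) \subseteq \pi^{-1}(\Gamma_v').
  \end{equation}
  Now \(M \equiv \pi^\ast(eQ - (e+1)G) + G'\).  As \(e+1 < 2e\), this
  class is big by~\eqref{decomp}, and
  \begin{equation}
  \label{first}
  \Bm(M) \subseteq \pi^{-1}(\Gamma_v') \cup G'.
  \end{equation}

  To remove \(G'\), we lift \(F^h\) to a section of a line bundle on
  \(A\).  Write \(F^h = \sum_\gamma c_\gamma \ell_0^{\gamma_0} \cdots
  \ell_n^{\gamma_n}\); the coefficient of \(\ell_0^d\) is \(F(v)\).
  Put \(r_1 = \cdots = r_n = d+1\), and put \(r_0 = d\) if \(F(v) =
  0\) and \(r_0 = d+1\) otherwise.  Every monomial that occurs then
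  has \(\gamma_j < r_j\) for all \(j\).  Fix a point \(p \neq 0\) of
  \(E\).  By Riemann--Roch, the degree \(r\) line bundle
  \(\cO_E((r-1)[0]+[p])\) has a section \(\tau_{r,j}\) vanishing to
  order exactly \(j\) at \(0\), for each \(0 \leq j < r\).  Normalize
  the leading coefficients to be \(1\), using a fixed local parameter
  and fixed trivializations.  Then
  \[
  \sigma = \sum_\gamma c_\gamma \prod_{j=0}^n \ell_j^\ast
  \tau_{r_j,\gamma_j}
  \]
  is a section of a line bundle of class \(B = \sum_j
  r_j\Theta(\ell_j^2)\), and its leading form at the origin is
  \(F^h\).

  We may therefore take \(f = \sigma/g^d\) in~\eqref{local}.  This
  shows that \(S = \operatorname{div}(\sigma) - dG - Z\) is an
  effective Cartier divisor on \(Y\), given over a neighborhood of
  \(G\) by \(\eta_0 = 0\).  In particular \(S\) is disjoint from
  \(G'\), and meets each fiber of \(\pi\) in at most one point.  We
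  have
  \[
  M \equiv \pi^\ast R + S, \qquad \text{where } R = \Bigl(\frac e2 Q -
  B\Bigr) + \Bigl(\frac e2 Q - (e-d)G\Bigr).
  \]
  The first summand of \(R\) is nef, because \(\sum r_j \leq e/2\) and
  each \(Q - \Theta(\ell_j^2)\) is nef.  The second is covered
  by~\eqref{axis}.  Hence \(\Bm(R) \subseteq \Gamma_v'\) and \(\Bm(M)
  \subseteq \pi^{-1}(\Gamma_v') \cup \Supp S\).  Together
  with~\eqref{first}, this gives
  \[
  \Bm(M) \subseteq \pi^{-1}(\Gamma_v').
  \]

  If \(F(v) \neq 0\), then \(\pi^{-1}(\Gamma_v') = C_v\), and \(M
  \cdot C_v \geq 0\) by~\eqref{degree}.  So \(M\) is nef.

  If \(F(v) = 0\), then \(B \cdot \Gamma_v = r_0 = d\), and so \(R
  \cdot \Gamma_v' = 4e\,q_w(1,v) \geq 0\).  Thus \(R\) is nef, and
  \(\Bm(M) \subseteq \Supp S \cap \pi^{-1}(\Gamma_v')\).  Each term of
  \(\sigma\) now has \(\gamma_i > 0\) for some \(i \geq 1\), so
  \(\sigma\) vanishes on \(\Gamma_v\) and \(C_v \subseteq \Supp S\).
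  Since \(S\) meets each fiber of \(\pi\) at most once, \(\Supp S \cap
  \pi^{-1}(\Gamma_v') = C_v\).
\end{proof}

\begin{corollary}
\label{safe}
Let \(\cU\) be the open cone of interior points of \(\cK\) satisfying
\(\lambda/4 < s_1 < 3\lambda/4\).  For every choice of \(F\), the
class \(M(w)\) is nef and big for all \(w \in \cU\).
\end{corollary}
\begin{proof}
  Write \(w\) as in~\eqref{generators}, so that \(\frac14 < a_1 <
  \frac34\).  Then \(q_w(1,v) \geq \lambda(v_1-a_1)^2 \geq
  \lambda/16\) for all \(v \in \Z^n\).  Since \(e \geq 8\),
  formula~\eqref{degree} gives \(M(w) \cdot C_v > 0\).  By
  Lemma~\ref{negcurves}, no other curve can have negative degree, and
  \(M(w)\) is big.
\end{proof}

\section{Weil divisors on bundles of cones}
\label{cones}

In this section \(Y\) is any normal projective variety and \(A\) is
any abelian variety of positive dimension.  Let \(k \geq 2\), let
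\(M_0,\ldots,M_k\) be line bundles on \(Y\), and let
\(N_0,\ldots,N_k\) be line bundles on \(A\).  We assume that there is
a positive integer \(c\) such that, for \(1 \leq i \leq k\),
\begin{equation}
\label{hyp}
N_i \text{ is very ample}, \quad N_0 + cN_i \text{ is ample}, \quad
M_0 + cM_i \text{ is nef and big}.
\end{equation}
For \(u \in \R_{\geq 0}^k\), write \(\abs{u} = \sum u_i\) and
\[
M[u] = M_0 + \sum_{i=1}^k u_iM_i, \qquad N[u] = N_0 + \sum_{i=1}^k
u_iN_i.
\]
Inequalities between vectors are meant coordinatewise.  Set
\[
\Omega = \set{u \in \R_{\geq 0}^k : N[u] \text{ is nef}}.
\]

Consider the projective bundle of rank one quotients
\[
\tilde X = \P_{Y \times A}\Bigl(\cO \oplus \bigoplus_{i=1}^k M_i
\boxtimes N_i\Bigr),
\]
with tautological bundle \(\xi\).  The summands give sections \(t_0\)
of \(\xi\) and \(t_i\) of \(\xi - M_i - N_i\), with divisors
\(T_0,\ldots,T_k\).  The bundle \(\xi\) is generated over \(Y\).  Let
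\(\rho : \tilde X \to X\) be the morphism over \(Y\), with connected
fibers and normal image, that it defines.

Suppose that a curve in a fiber of \(\tilde X \to Y\) is not contained
in \(T_i\) for some \(i \geq 1\).  Then \(\xi\) has positive degree on
it, because \(N_i\) is ample and \(\xi\) is ample over \(Y \times A\).
On the other hand, \(\xi\) is trivial on \(T_1 \cap \cdots \cap T_k
\cong Y \times A\).  So \(\rho\) contracts this subvariety onto a
section of \(X \to Y\), and is an isomorphism elsewhere.  We call this
section the \emph{vertex} and identify it with \(Y\).  The divisor
\(T_0\) is disjoint from the contracted locus, and its image, again
written \(T_0\), is Cartier and ample over \(Y\).

Let \(D\) be the pushforward to \(X\) of a Cartier divisor in the
class \(\tilde D = c\xi + M_0 + N_0\).  Since \(k \geq 2\), the map
\(\rho\) contracts no divisor, and therefore
\begin{equation}
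\label{push}
\cO_X(mD) = \rho_\ast \cO_{\tilde X}(m\tilde D) \qquad \text{for all }
m \in \Z.
\end{equation}

\begin{lemma}
\label{conelemma}
The Weil divisor \(D\) is big, and has the following properties.
\begin{enumerate}
\item For every ample \(\Q\)-Cartier divisor \(H'\) on \(X\) and all
  sufficiently divisible \(m\), the set \(\Bs(m(D+H'))\) is contained
  in the subset \(\bigcup_{u \in \Omega} \Bm(M[u])\) of the vertex.
\item Suppose that \(u \in \Omega\) and \(N[u]\) is not ample.  If \(C
  \subset Y\) is an irreducible curve with \(M[u] \cdot C < 0\), then
  the copy of \(C\) in the vertex lies in \(\Bm(D)\).
\end{enumerate}
\end{lemma}
\begin{proof}
  For small \(\delta > 0\) and \(u = (c-\delta,0,\ldots,0)\), the
  class \(M[u]+N[u]\) is big on \(Y \times A\), and
  \[
  \tilde D \equiv \delta T_0 + (c-\delta)T_1 + M[u] + N[u].
  \]
  As \(T_0\) is effective and ample over \(Y \times A\), the class
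  \(\tilde D\) is big.  By~\eqref{push}, so is \(D\).

  Choose an ample line bundle \(H_Y\) on \(Y\) such that \(H = T_0 +
  H_Y\) is ample on \(X\) and \(H_Y + M_i\) is ample for \(1 \leq i
  \leq k\).  Fix a rational \(\epsilon > 0\), and let \(m\) be
  sufficiently divisible.  We will compute \(\Bs(m(D+\epsilon H))\).
  For \(\alpha \in \N^k\) put
  \[
  L_\alpha = mM_0 + \sum \alpha_iM_i + m\epsilon H_Y, \qquad
  P_\alpha = mN_0 + \sum \alpha_iN_i.
  \]
  By~\eqref{push}, the space of global sections of
  \(\cO_X(m(D+\epsilon H))\) is
  \begin{equation}
  \label{sections}
  \bigoplus_{\abs{\alpha} \leq m(c+\epsilon)}
  t_0^{m(c+\epsilon)-\abs{\alpha}}\, t_1^{\alpha_1} \cdots
  t_k^{\alpha_k} \cdot H^0(Y,L_\alpha) \otimes H^0(A,P_\alpha).
  \end{equation}

  At a point off the vertex, some \(t_i\) with \(i \geq 1\) does not
  vanish.  Take \(\alpha_i = m(c+\epsilon)\) and all other entries
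  zero.  By~\eqref{hyp} and the choice of \(H_Y\), both \(L_\alpha\)
  and \(P_\alpha\) are \(m\) times fixed ample \(\Q\)-divisors, so
  they are globally generated.  Hence all base points lie on the
  vertex.

  The open set \(X \setminus T_0\) is affine over \(Y\), and equals
  \[
  \Spec_Y \bigoplus_{\alpha \in \N^k} \cO_Y\Bigl(\sum
  \alpha_iM_i\Bigr) \otimes H^0\Bigl(A,\sum \alpha_iN_i\Bigr).
  \]
  The vertex is cut out by the summands with \(\alpha \neq 0\).  On
  this open set, \(\cO_X(m(D+\epsilon H))\) corresponds to the module
  \(\bigoplus_{\alpha \in \N^k} L_\alpha \otimes H^0(A,P_\alpha)\).
  Its restriction to the vertex is therefore \(\bigoplus_\alpha
  L_\alpha \otimes I_\alpha\), where \(I_\alpha\) is the cokernel of
  the multiplication map
  \[
  \bigoplus_{0 \leq \beta \leq \alpha,\ \beta \neq \alpha}
  H^0(A,P_\beta) \otimes H^0(A,P_\alpha-P_\beta) \longrightarrow
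  H^0(A,P_\alpha).
  \]

  Let \(h = \dim A + 1\).  We claim that \(I_\alpha = 0\) when
  \(\abs{\alpha} > mc + kh\).  In this case \(\alpha_i \geq h\) for
  some \(i\).  By~\eqref{hyp}, \(P_\beta\) is ample whenever \(\beta
  \geq 0\) and \(\abs{\beta} \geq mc\).  So \(P_\alpha - jN_i\) is
  ample, and has no higher cohomology, for \(1 \leq j \leq h\).  This
  makes \(P_\alpha - N_i\) a \(0\)-regular sheaf with respect to
  \(N_i\), and \(H^0(P_\alpha-N_i) \otimes H^0(N_i) \to
  H^0(P_\alpha)\) is surjective by~\cite[Theorem 1.8.5]{lazarsfeld}.
  The claim follows.

  Once \(m\epsilon \geq kh\), every \(\alpha\) with \(I_\alpha \neq
  0\) thus occurs in~\eqref{sections}.  Restriction to the vertex
  respects the grading by \(\alpha\), so Nakayama's lemma gives
  \begin{equation}
  \label{formula}
  \Bs(m(D+\epsilon H)) = \bigcup_{I_\alpha \neq 0} \Bs(L_\alpha)
  \subseteq Y.
  \end{equation}

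  We now prove (1).  Choose \(\epsilon\) so that \(H' - \epsilon H\)
  is ample.  Then \(\Bs(m(D+H')) \subseteq \Bs(m(D+\epsilon H))\) for
  sufficiently divisible \(m\).  If \(I_\alpha \neq 0\), then
  \(P_\alpha\) has a nonzero section and so is nef.  Hence \(\alpha/m
  \in \Omega\), while \(\abs{\alpha/m} \leq c+\epsilon\) and
  \(L_\alpha \equiv m(M[\alpha/m]+\epsilon H_Y)\).  The assertion
  follows from~\eqref{formula} and Lemma~\ref{uniform}, applied to the
  compact set \(\set{M[u] : u \in \Omega,\ \abs{u} \leq c+\epsilon}\).

  For (2), choose \(\epsilon\) and a neighborhood \(O\) of \(u\) such
  that \((M[u']+\epsilon H_Y) \cdot C < 0\) for all \(u' \in O\).
  Because \(N_1,\ldots,N_k\) are ample and \(N[u]\) is not, the only
  \(u' \in \Omega\) with \(u' \leq u\) is \(u\) itself.  By
  compactness there is a rational vector \(u^+\), larger than \(u\) in
  every coordinate, such that
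  \[
  \set{u' \in \Omega : u' \leq u^+} \subset O.
  \]
  The class \(N[u^+]\) is ample, so \(H^0(A,P_{mu^+}) \neq 0\) for
  sufficiently divisible \(m\).  Among the \(\alpha \leq mu^+\) with
  \(H^0(A,P_\alpha) \neq 0\), pick a minimal one.  Then \(I_\alpha
  \neq 0\) and \(\alpha/m \in O\), so \(L_\alpha \cdot C < 0\).
  By~\eqref{formula}, \(C\) lies in \(\Bs(m(D+\epsilon H))\) for all
  sufficiently divisible \(m\), and hence in \(\Bm(D)\).
\end{proof}

\section{The geometry of $D$}
\label{geometry}

We return to the notation of Section~\ref{integerpoints}.  To apply
Lemma~\ref{conelemma}, we need a translate of a simplicial cone in
\(V\) whose edges point into \(\cU\) and which meets the ray through
\(w(v)\) for every \(v \in \Z^n\).

\begin{lemma}
\label{choice}
Let \(k = n+1\).  There are integral vectors \(w_0,\ldots,w_k \in V\)
and a positive integer \(c\), depending only on \(n\), such that:
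\begin{enumerate}
\item For \(1 \leq i \leq k\), the vector \(w_i\) is divisible by
  \(3\), and both \(w_i\) and \(w_0+cw_i\) lie in \(\cU\).
\item For each \(v \in \Z^n\), some positive multiple of \(w(v)\) has
  the form \(w_0 + \sum u_iw_i\) with \(u \in \R_{\geq 0}^k\).
\end{enumerate}
\end{lemma}
\begin{proof}
  Consider the linear form \(\phi(\lambda,s,y) = \lambda - 8s_1 +
  8y\).  Its kernel has dimension \(k\) and contains the point
  \((8,(4,0,\ldots,0),3)\) of \(\cU\).  Since \(\cU\) is an open cone,
  it contains a basis \(w_1,\ldots,w_k\) of \(\ker\phi\) consisting of
  integral vectors divisible by \(3\).

  For \(v \in \Z^n\), the number \(\phi(w(v)) = 1 + 8(\lVert v
  \rVert^2 - v_1)\) is at least \(1\) and grows quadratically with
  \(v\).  The points \(w(v)/\phi(w(v))\) therefore form a bounded
  subset of the affine hyperplane \(\phi = 1\).  So (2) holds for
  \(w_0 = (1,0,0) - j(w_1+\cdots+w_k)\), where \(j\) is a large
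  integer.  Finally, \(w_0+cw_i \in \cU\) for all large \(c\).
\end{proof}

For \(0 \leq i \leq k\), choose a line bundle \(N_i\) on \(A\) of
class \(\Theta(q_{w_i})\) and a line bundle \(M_i\) on \(Y\) of class
\(M(w_i)\).  For \(i \geq 1\), the bundle \(N_i\) is the cube of an
ample bundle, hence very ample by Lefschetz's theorem.  The other
conditions in~\eqref{hyp} follow from Lemma~\ref{choice}(1) and
Corollary~\ref{safe}.  Let \(X\) and \(D\) be the variety and the big
Weil divisor given by Section~\ref{cones}.  Then
\[
\dim X = \dim Y + \dim A + k = 3n+3.
\]
We regard the curves \(C_v\) as lying in the vertex of \(X\).

\begin{lemma}[$=$ Theorem~\ref{main}]
\label{baselocus}
We have \(\Bm(D) = \bigcup_{F(v) = 0} C_v\).  The divisor \(D\) is nef
if and only if \(F\) has no zero in \(\Z^n\).
\end{lemma}
\begin{proof}
  For \(u \in \R_{\geq 0}^k\) and \(w = w_0 + \sum u_iw_i\), we have
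  \(N[u] \equiv \Theta(q_w)\) and \(M[u] \equiv M(w)\).  Thus \(u \in
  \Omega\) if and only if \(w \in \cK\).  By Lemma~\ref{negcurves} and
  Lemma~\ref{conelemma}(1),
  \[
  \Bs(m(D+H')) \subseteq \bigcup_{F(v) = 0} C_v
  \]
  for every ample \(H'\) and all sufficiently divisible \(m\).  This
  gives one inclusion, and shows that \(D\) is nef when \(F\) has no
  integer zero.

  Conversely, suppose that \(F(v) = 0\).  By Lemma~\ref{choice}(2), we
  can choose \(u\) so that \(w\) is a positive multiple of \(w(v)\).
  The form \(q_w\) is positive semidefinite and vanishes at \((1,v)\),
  so \(N[u]\) is nef but not ample.  Moreover \(M[u] \cdot C_v < 0\)
  by~\eqref{degree}.  Lemma~\ref{conelemma}(2) shows that \(C_v
  \subseteq \Bm(D)\), and so \(D\) is not nef.
\end{proof}

\begin{remark}
  A Zariski closed subset of a complex variety cannot be the union of
  a countably infinite set of distinct irreducible curves.  Hence
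  \(\Bm(D)\) is closed if and only if \(F\) has finitely many integer
  zeros.  The Pell equation \(x_1^2 - 2x_2^2 = 1\), for instance,
  gives a big integral Weil divisor whose diminished base locus is an
  infinite union of elliptic curves.
\end{remark}

\section{Nefness in families of Weil divisors}
\label{families}

Let \(F \in \C[t,x_1,\ldots,x_n]\) be as in Theorem~\ref{neffamily},
and fix \(d \geq 1\) at least as large as the degree of \(F\) in
\(x_1,\ldots,x_n\).  For each \(t \in \C\), Sections~\ref{integerpoints}
and~\ref{geometry} applied to \(F(t,\cdot)\) give varieties \(Y_t\)
and \(X_t\) and a divisor \(D_t\).

\begin{lemma}[$=$ Theorem~\ref{neffamily}]
\label{familylemma}
The \(X_t\) can be taken to be the fibers of a flat projective family
\(\cX \to \A^1\), carrying a Weil divisor \(\cD\) such that each
\(\cO_{\cX}(m\cD)\) is flat over \(\A^1\) and restricts to
\(\cO_{X_t}(mD_t)\).  The divisor \(D_t\) is big, and it is nef if and
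only if \(F(t,\cdot)\) has no zero in \(\Z^n\).  If \(F\) has rational
coefficients, the family can be defined over \(\Q\).
\end{lemma}
\begin{proof}
  Let \(\cY\) be the blow-up of \(Y_0 \times \A^1\) along the
  subscheme \(F^h = 0\) of \(G \times \A^1\).  It is given locally
  by~\eqref{local}, with \(f\) now depending on \(t\).  Since no
  \(F(t,\cdot)\) vanishes identically, \(\cY\) is flat over \(\A^1\)
  with fibers \(Y_t\), and its exceptional divisor restricts to that
  of \(Y_t\).  In particular \(\cY\) is normal.

  The integers \(e\) and \(c\) and the vectors \(w_i\) do not depend
  on \(t\).  Choosing line bundles on \(A\) in the classes \(Q(w_i)\),
  we obtain from the formula for \(M(w_i)\) line bundles on \(\cY\)
  which serve as \(M_i\) on every fiber.  Carry out the construction
  of Section~\ref{cones} over \(\cY\) to obtain \(\cX\) and \(\cD\).

  Let \(U \subset \cY\) be an open set on which all the \(M_i\) are
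  trivial.  Over \(U\), the variety \(\cX\) is the product of \(U\)
  with a fixed normal projective variety \(\Phi\), namely the
  contraction of \(\P_A(\cO \oplus N_1 \oplus \cdots \oplus N_k)\).
  By~\eqref{push}, \(\cO_{\cX}(m\cD)\) is there the pullback of a
  fixed sheaf on \(\Phi\), and the same sheaf describes
  \(\cO_{X_t}(mD_t)\) over \(U \cap Y_t\).  This proves flatness and
  compatibility with restriction.  The claims about \(D_t\) follow
  from Lemmas~\ref{conelemma} and~\ref{baselocus}.  Finally, \(E\) is
  defined over \(\Q\) and the line bundles on \(A\) can be chosen over
  \(\Q\), so the whole construction is defined over \(\Q\) when \(F\)
  is.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{arithmetic}]
  For (1), take
  \[
  F = x_1 + x_2t + \cdots + x_bt^{b-1} + (1 + x_{b+1}^2 + x_{b+2}^2 +
  x_{b+3}^2 + x_{b+4}^2)\,t^b.
  \]
  By Lagrange's four-square theorem, \(F(t,\cdot)\) has an integer
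  zero exactly when \(t\) is a root of an integer polynomial of degree
  \(b\) with positive leading coefficient.  This happens exactly when
  \(t\) is algebraic of degree at most \(b\).

  For (2), the theorem of Davis, Putnam, Robinson and
  Matiyasevich~\cite{matiyasevich} provides a polynomial \(P \in
  \Z[x_1,\ldots,x_n]\) such that \(\Sigma\) is the set of first
  coordinates of the integer zeros of \(P\).  Take \(F = (t-x_1)^2 +
  P^2\).  No \(F(t,\cdot)\) vanishes identically, since \(P\) has real
  coefficients.  For real \(t\), the polynomial \(F(t,\cdot)\) has an
  integer zero if and only if \(t \in \Sigma\).  Choosing \(\Sigma\)
  recursively enumerable but not recursive gives the last assertion.
\end{proof}

\begin{remark}
  When \(F = x_1 - t\) and \(d = 1\), the variety \(Y_t\) is the
  smooth surface obtained by blowing up \(E \times E\) at the origin
  and then at the tangent direction of slope \(t\).  The boundary
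  \(T_0+T_1+T_2\) on \(\tilde X_t\) has simple normal crossings, and
  \(K_{\tilde X_t}+T_0+T_1+T_2\) is the pullback of \(K_{Y_t}\).  So
  the sixfolds \(X_t\), with the image of this boundary, are log
  canonical pairs.

  Passing to the small resolutions \(\tilde X_t\) does not give a
  Cartier example.  The line bundle \(\tilde D_t\) restricts to
  \(N_0\) on the contracted copies of \(A\).  If \(N_0\) were nef,
  then \(N[u]\) would be ample for every nonzero \(u \geq 0\),
  contrary to Lemma~\ref{choice}(2).  Thus \(\tilde D_t\) is nef for
  no \(t\), and \(D_t\) is never \(\Q\)-Cartier.
\end{remark}

\end{document}
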